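\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bfalp{{\boldsymbol \alpha}}
\def\bfbet{{\boldsymbol \beta}}
\def\bfxi{{\boldsymbol \xi}}
\def\grM{{\mathfrak M}}\def\grm{{\mathfrak m}}\def\grN{{\mathfrak N}}
\def\grS{{\mathfrak S}}\def\grJ{{\mathfrak J}}
\def\calA{{\mathcal A}}\def\calE{{\mathcal E}}\def\calU{{\mathcal U}}
\def\dbT{{\mathbb T}}\def\dbZ{{\mathbb Z}}\def\dbR{{\mathbb R}}\def\dbQ{{\mathbb Q}}
\def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}
\def\d{{\,{\rm d}}}
\def\mes{{\rm mes}}

\begin{document}
\title[Diagonal systems at the convexity barrier]{Diagonal systems of Vinogradov type\\ at the convexity barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} We show that a system of three diagonal equations of degrees $1$, $2$ and $3$, with non-zero coefficients and in twelve variables, has $O(X^6)$ integral solutions of height at most $X$, provided only that it is not translation invariant. No factor $X^\eps$ is lost. For a subfamily of these systems we obtain an asymptotic formula with a power saving, and hence the Hasse principle, at the convexity barrier. There are analogous conclusions in every degree $k\ge 3$.\end{abstract}
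\maketitle

\section{Introduction}
Given non-zero integers $a_{ij}$, let $N(X)$ be the number of integral solutions of the system
\begin{equation}\label{1.1}
a_{i1}x_1^i+\ldots +a_{is}x_s^i=0\quad (1\le i\le k),
\end{equation}
with $|x_j|\le X$ $(1\le j\le s)$, and write $K=\frac{1}{2}k(k+1)$. The main conjecture in Vinogradov's mean value theorem was proved for $k=3$ by Wooley \cite{W16}, and in general by Bourgain, Demeter and Guth \cite{BDG} (see also \cite{W19}). It gives an asymptotic formula for $N(X)$ when $s>2K$. At $s=2K$, square-root cancellation in the underlying exponential sums no longer suffices. This is the {\it convexity barrier}, and here the main conjecture yields only the bound
\begin{equation}\label{1.2}
N(X)\ll X^{K+\eps}.
\end{equation}
Two problems at this barrier emerge from \cite[\S8]{W16}. The first is to remove $X^\eps$ from (\ref{1.2}), and the second is to find the asymptotic formula. In the cubic case we solve the first problem for all systems outside one explicit family.

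\begin{theorem}\label{t1.1}
Let $k=3$ and $s=12$. Then $N(X)\ll X^6$, except possibly when the twelve numbers $a_{1j}a_{3j}/a_{2j}^2$ are all equal and, in addition, one has $\sum_j a_{2j}^3/a_{3j}^2=0$.
\end{theorem}

The exceptional systems are invariant under the translations $x_j\mapsto x_j+ya_{2j}/a_{3j}$. Theorem \ref{t1.1} is a special case of a result valid in all degrees. Let $c_j$, $\lambda_j$ and $\theta_j$ be non-zero integers, and consider the system
\begin{equation}\label{1.3}
\sum_{j=1}^s\theta_jc_j\lambda_jx_j=0,\qquad \sum_{j=1}^sc_j(\lambda_jx_j)^i=0\quad (2\le i\le k).
\end{equation}
When $k=3$, every system (\ref{1.1}) is equivalent to one of this shape. Indeed, one may take
$$c_j=a_{2j}^3/a_{3j}^2,\quad \lambda_j=a_{3j}/a_{2j},\quad \theta_j=a_{1j}a_{3j}/a_{2j}^2,$$
and then clear denominators in each of these three families. The indices $j$ sharing a common value of $\theta_j$ form a {\it block}, and the sum of the corresponding integers $c_j$ is the {\it weight} of the block. We call (\ref{1.3}) {\it translation invariant} when there is just one block and its weight is zero.

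\begin{theorem}\label{t1.2}
Suppose that $k\ge 3$ and $s=k(k+1)$, and that the system (\ref{1.3}) is not translation invariant. Then $N(X)\ll X^K$.
\end{theorem}

When there are at most two blocks, we obtain an asymptotic formula. The singular series $\grS$ and singular integral $\grJ$ are the usual ones, and are defined in \S4.

\begin{theorem}\label{t1.3}
Suppose that $k\ge 3$ and $s=k(k+1)$, and that the system (\ref{1.3}) has at most two blocks and is not translation invariant. Then there is a number $\delta=\delta(k)>0$ for which
$$N(X)=\grS\grJ X^K+N_0(X)+O(X^{K-\delta}).$$
Here $N_0(X)=0$ if some block has non-zero weight. Otherwise, $N_0(X)$ is the number of solutions counted by $N(X)$ that lie on the hyperplane $\sum_jc_j\lambda_jx_j=0$.
\end{theorem}

The term $N_0(X)$ cannot be omitted, for it may have order $X^K$ (see \S9). A formula of this shape, with a product of local densities together with a contribution from a special subvariety, is what the philosophy of \cite[Appendix]{VW} predicts.

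Few results of this type have been available. The asymptotic formula for the cubic case of (\ref{1.1}) is given in \cite[Theorem 8.2]{W16} for $s\ge 13$. The closest earlier work is that of Wooley, who reached the convexity barrier in the Hilbert--Kamke problem \cite{W23b} and for inhomogeneous cubic Vinogradov systems \cite{W23a}. The case of a single block in Theorem \ref{t1.3} follows by the method of \cite{W23b}, and we include it only for completeness. In these papers, as in that of Brandes and Hughes \cite{BH}, a saving arises because translating the variables alters the right hand side of the system in a known way. With two or more blocks, the alteration depends on the solution itself. For a different system treated beyond square-root cancellation, see Br\"udern and Wooley \cite{BW}.

Our conclusions fall short of a full solution in two respects. First, Vinogradov's system is itself translation invariant. We therefore do not prove the conjecture $J_{6,3}(X)\sim CX^6$ of \cite[\S8]{W16}, nor even the bound $J_{6,3}(X)\ll X^6$. (The quadratic analogue of this bound is false, since $J_{3,2}(X)\asymp X^3\log X$; see \cite{BB}.) Secondly, for three or more blocks we obtain an upper bound but no asymptotic formula.

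Our strategy begins with an average over translations, a device employed in \cite{W12,BrW,W26} and in the papers just cited. A translation changes the linear coefficient of each exponential sum by the same amount. Different blocks see different multiples of $\alpha_1$, and so no single change of variable can undo this effect. The average therefore becomes an oscillatory operator acting between two blocks. We bound this operator on $L^2$, with $\alpha_2,\ldots ,\alpha_k$ fixed, and then interpolate. When both weights vanish, the operator fails to be small at frequencies related to the denominator of $\alpha_k$. We deal with these by showing that the relevant values of the exponential sums are supported on sets too sparse to detect such frequencies.

After preliminaries in \S2, we prove in \S3 an $\eps$-free estimate below the critical exponent, and treat the major arcs in \S4. The minor arcs occupy \S\S5--7. The theorems are proved in \S8, and two applications are recorded in \S9.

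\section{The basic infrastructure}
Throughout, we suppose that $k\ge 3$ and $s=2K$, and that $X$ is a large integer. Statements involving $\eps$ are asserted for every $\eps>0$. Implicit constants may depend on $k$, $\eps$ and the coefficients of (\ref{1.3}). We write $e(z)=e^{2\pi iz}$ and $\dbT=\dbR/\dbZ$, and denote by $\|z\|$ the distance from $z$ to the nearest integer. Integration over the whole of a torus is denoted by $\oint$, and $\|\cdot\|_p$ is the norm of $L^p(\dbT^k)$.

We write $\bfalp=(\alpha_1,\bfbet)$, where $\bfbet=(\alpha_2,\ldots ,\alpha_k)$, and put
$$P(u)=P_\bfbet(u)=\alpha_2u^2+\ldots +\alpha_ku^k.$$
Define
$$g_j(t,\bfbet)=\sum_{|x|\le X}e\bigl( c_j(t\lambda_jx+P(\lambda_jx))\bigr)\quad \text{and}\quad f_j(\bfalp)=g_j(\theta_j\alpha_1,\bfbet),$$
so that $N(X)=\oint f_1\cdots f_s\d\bfalp$. For a function $G$ on $\dbT^k$, we put
$$\widehat G(m,\bfbet)=\int_0^1G(t,\bfbet)e(-mt)\d t.$$

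Let $J_{r,d}(Y)$ be the number of solutions of the system $\sum_{j\le r}(x_j^i-y_j^i)=0$ $(1\le i\le d)$ in positive integers not exceeding $Y$. The main conjecture, proved in \cite{W16,BDG,W19}, shows that $J_{r,d}(Y)\ll Y^{r+\eps}$ for $r=\frac{1}{2}d(d+1)$. Multiplication of a coordinate by a non-zero integer preserves measure on $\dbT^k$. Hence, for any interval $I$ of length at most $Y$, with $Y\ge 1$, one has
\begin{equation}\label{2.1}
\Bigl\| \sum_{x\in I}e\bigl( c_j(t\lambda_jx+P(\lambda_jx))\bigr)\Bigr\|_{2K}\ll Y^{1/2+\eps}.
\end{equation}
Since $2K-2k=k(k-1)$, orthogonality and the case $d=k-1$ show that, uniformly in $\alpha_k$,
\begin{equation}\label{2.2}
\int_{\dbT^{k-1}}|g_j(t,\bfbet)|^{2K-2k}\d t\d\alpha_2\ldots \d\alpha_{k-1}\ll X^{K-k+\eps}.
\end{equation}

We use Weyl's inequality in the following inverse form.

\begin{lemma}\label{l2.1}
There is a number $A=A(k)\ge 1$ with the following property. Let $\varphi(x)=\gamma_dx^d+\ldots +\gamma_0$ be a real polynomial, with $1\le d\le k$, let $I$ be an interval of length $O(X)$, and let $W\ge 2$. If $|\sum_{x\in I}e(\varphi(x))|\gg X/W$, then there is a natural number $q\ll W^A$ with $\|q\gamma_d\|\ll W^AX^{-d}$. When $I=[-X,X]$, one may arrange that $\|q\gamma_i\|\ll W^AX^{-i}$ for $1\le i\le d$.
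\end{lemma}

\begin{proof} This follows from \cite[Proposition 4.3]{GT}, on noting that $I$ contains $\gg X/W$ integers and that translation does not change $\gamma_d$. For the last assertion, one treats positive and negative $x$ separately.
\end{proof}

We now fix the parameters
\begin{equation}\label{2.3}
\tau=\frac{1}{10k},\quad \sigma=\frac{\tau}{2A},\quad \eta=\frac{\sigma}{100A},\quad \delta=\frac{\eta}{2K}.
\end{equation}
Define the height of a real number $\gamma$ by
$$Q(\gamma)=\min_{q\ge 1}\,\max\{ q,X^k\|q\gamma\|\}.$$
For each $Q\ge 1$, one has
\begin{equation}\label{2.4}
\mes\{\gamma\in \dbT:Q(\gamma)\le Q\}\ll Q^2X^{-k}.
\end{equation}
Let $\grM$ be the set of points whose last coordinate satisfies $Q(\alpha_k)\le X^\sigma$, and let $\grm$ be its complement. We use these letters both for subsets of $\dbT^k$ and for the corresponding sets of $\bfbet$.

Suppose that $\bfbet\in \grm$, and that $\varphi$ has degree $k$ and leading coefficient $C\alpha_k$, with $C$ a fixed non-zero integer. Then Lemma \ref{l2.1}, applied with $W=X^{50\eta}$ so that $W^A=X^{\sigma/2}$, shows that
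\begin{equation}\label{2.5}
\sum_{x\in I}e(\varphi(x))\ll X^{1-50\eta}
\end{equation}
for every interval $I$ of length $O(X)$.

Finally, let $\Phi_M(t)=\sum_{|m|\le M}(1-|m|/M)e(mt)$ be the Fej\'er kernel, and put
$$V_M=2\Phi_{2M}-\Phi_M\quad \text{and}\quad V_M^+=2\Phi_{2M}+\Phi_M.$$
Both kernels have degree at most $2M$, and the Fourier coefficients of $V_M$ are equal to $1$ for $|m|\le M$. Moreover, one has $|V_M|\le V_M^+$ and $\int_0^1V_M^+=3$.

\section{An auxiliary mean value estimate}
For Theorem \ref{t1.2} we need one subcritical moment without the factor $X^\eps$. For $k=2$, such estimates have been obtained with arbitrary weights by Deng, Fan, Guo, Guo and Luo \cite{DFGGL}. The unweighted case admits a short argument in every degree. The pruning by amplitude and the use of the square function are suggested by the work of Guth, Maldague and Wang \cite{GMW}.

Write $\gamma(n)=(n,n^2,\ldots ,n^k)$. Let $L$ be a power of $2$, let $Y\ge L^2$ be an integer, and divide $(0,Y]$ into $L$ intervals $J$ of equal length. Choose an integer $n_J\in J$, put $D=\lceil Y/L\rceil$, and let $\calU_J$ be the set of points
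\begin{equation}\label{3.1}
\gamma(n_J)+\sum_{i=1}^kt_i\gamma^{(i)}(n_J)/i!\qquad (t_i\in \dbZ,\ |t_i|\le 2D^i).
\end{equation}
Suppose that $h_J$ is a trigonometric polynomial with spectrum in $\calU_J$. After rescaling, the decoupling theorem of \cite{BDG}, in the form given in \cite[Theorem 1.2]{GLYZ}, asserts that
\begin{equation}\label{3.2}
\Bigl\| \sum_Jh_J\Bigr\|_{2K}\ll L^\eps\Bigl( \sum_J\|h_J\|_{2K}^2\Bigr)^{1/2}.
\end{equation}
The sets $\calU_J$ have bounded overlap. By the classical observation of Fefferman and C\'ordoba, applied to the first two coordinates, so too do the sets $\calU_J+\calU_{J'}$. Thus
\begin{equation}\label{3.3}
\Bigl\| \sum_Jh_J\Bigr\|_2^2\ll \sum_J\|h_J\|_2^2\quad \text{and}\quad \Bigl\| \sum_Jh_J\Bigr\|_4^4\ll \oint \Bigl( \sum_J|h_J|^2\Bigr)^2\d\bfalp .
\end{equation}

\begin{lemma}\label{l3.1}
For each fixed $p$ with $0<p<2K$, one has $\oint |g_j|^p\ll X^{p/2}$.
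\end{lemma}

\begin{proof} Put $F(\bfalp)=Y^{-1/2}\sum_{1\le n\le Y}e(\bfalp\cdot \gamma(n))$. The distribution of $|F|$ is unchanged when the range of summation is translated. Call $p$ {\it admissible} if $\mes\{|F|>Z\}\ll Z^{-p}$, uniformly for $Y\ge 1$ and $Z\ge 1$. Since $\|F\|_4^4\le 2$, the exponent $4$ is admissible. It suffices to show that every $p<2K$ is admissible.

Suppose that $p_0$ is admissible, with $4\le p_0<2K$, and put
$$\vartheta=\frac{2K-p_0}{2K-2}\quad \text{and}\quad p_1=4\vartheta+2K(1-\vartheta)=p_0+\frac{2K-p_0}{K-1}.$$
We shall show that every $p<p_1$ is admissible, and the lemma then follows by iteration.

Let $Z\ge 2$, and choose $L$ with $Z^{2K^2}\le L<2Z^{2K^2}$. If $Y<L^2$, then the main conjecture gives $\mes\{|F|>Z\}\ll Z^{-2K+\eps}$. We may therefore suppose that $Y\ge L^2$. Let $F_J$ be the part of $F$ with $n\in J$. For $B=2,4,8,\ldots$, let $F_{J,B}$ be the restriction of $F_J$ to the set on which $B/2<L^{1/2}|F_J|\le B$, and let $F_{J,1}$ be its restriction to the set on which $L^{1/2}|F_J|\le 1$. Since $p_0$ is admissible, one has
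\begin{equation}\label{3.4}
\|F_{J,B}\|_r^r\ll L^{-r/2}B^{r-p_0}\quad (r=2,2K).
\end{equation}

The vectors $\gamma^{(i)}(n_J)/i!$ form a basis of $\dbZ^k$. Let $\mu_J$ be the trigonometric polynomial with spectrum in $\calU_J$ whose coefficient at the point (\ref{3.1}) is $\prod_i\widehat V_{D^i}(t_i)$. Then $\|\mu_J\|_1\le 3^k$, and Taylor's formula shows that $\mu_J*F_J=F_J$. Hence
$$F=\sum_Bw_B,\quad \text{where}\quad w_B=\sum_J\mu_J*F_{J,B}.$$
From (\ref{3.2}), (\ref{3.3}) and (\ref{3.4}), we obtain
\begin{equation}\label{3.5}
\|w_B\|_2^2\ll B^{2-p_0}\quad \text{and}\quad \|w_B\|_{2K}^{2K}\ll L^\eps B^{2K-p_0}.
\end{equation}

Next put
$$S_B=\sum_J|\mu_J|*|F_{J,B}|^2\quad \text{and}\quad S=\sum_J|\mu_J|*|F_J|^2,$$
so that $0\le S_B\le S$. The mean value $\overline S$ of $S$ is $O(1)$. The remaining frequencies of $S$ are the $O(Y^2/L)$ vectors $\gamma(n)-\gamma(n')$, with $n\ne n'$ in a common interval $J$. These vectors are distinct, and each carries a coefficient $O(1/Y)$. Thus $\|S-\overline S\|_2^2\ll 1/L$. Since
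$$\|S_B\|_2^2\le \oint S_BS\d\bfalp \le \overline S\,\|S_B\|_1+\|S_B\|_2\|S-\overline S\|_2,$$
we deduce from (\ref{3.3}), Schwarz's inequality and (\ref{3.4}) that
$$\|w_B\|_4^4\ll \|S_B\|_2^2\ll B^{2-p_0}+1/L.$$

When $B\le Z^K$, the first term here dominates. H\"older's inequality and (\ref{3.5}) then give
$$\|w_B\|_{p_1}^{p_1}\ll L^\eps B^{(2-p_0)\vartheta+(2K-p_0)(1-\vartheta)}=L^\eps .$$
The sum of these $O(\log Z)$ functions $w_B$ therefore has $L^{p_1}$-norm $O(Z^\eps)$. By (\ref{3.5}), the sum of the remaining functions has $L^2$-norm $O(Z^{-K})$. Chebyshev's inequality now yields $\mes\{|F|>Z\}\ll Z^{-p_1+\eps}$, as required.
\end{proof}

\section{The major arcs}
This part of the argument is standard. Write $a_{1j}=\theta_jc_j\lambda_j$ and $a_{ij}=c_j\lambda_j^i$ $(2\le i\le k)$, and define
$$S_j(q,{\mathbf b})=\frac{1}{q}\sum_{r=1}^qe\Bigl( \frac{1}{q}\sum_{i=1}^ka_{ij}b_ir^i\Bigr)\quad \text{and}\quad v_j(\bfxi)=\int_{-1}^1e\Bigl( \sum_{i=1}^ka_{ij}\xi_iu^i\Bigr)\d u.$$
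With ${\mathbf b}$ running over the residues modulo $q$ satisfying $(q,b_1,\ldots ,b_k)=1$, put
$$\grS=\sum_{q=1}^\infty\sum_{\mathbf b}\prod_{j=1}^sS_j(q,{\mathbf b})\quad \text{and}\quad \grJ=\int_{\dbR^k}\prod_{j=1}^sv_j(\bfxi)\d\bfxi .$$

\begin{lemma}\label{l4.1}
Both $\grS$ and $\grJ$ converge absolutely, and one has
$$\int_\grM f_1\cdots f_s\d\bfalp =\grS\grJ X^K+O(X^{K-\delta})\quad \text{and}\quad \int_\grM|f_j|^{2K}\d\bfalp \ll X^K.$$
\end{lemma}

\begin{proof} The singular series and singular integral in Tarry's problem converge for exponents exceeding $K+2$ and $K+1$ respectively (see \cite[Theorems 2.4 and 1.3]{ACK}). We have $2K-2>K+2$, and the map $(z_i)\mapsto (a_{ij}z_i)$ on $(\dbQ/\dbZ)^k$ has bounded fibres. Hence
$$\sum_q\sum_{\mathbf b}|S_j(q,{\mathbf b})|^{2K-2}\ll 1\quad \text{and}\quad \int_{\dbR^k}|v_j(\bfxi)|^{2K-2}\d\bfxi \ll 1.$$
In addition, by \cite[Theorems 7.1 and 7.3]{Vau}, one has $S_j(q,{\mathbf b})\ll q^{\eps-1/k}$ and $v_j(\bfxi)\ll (1+|\bfxi|)^{-1/k}$. It follows that $\grS$ and $\grJ$ converge absolutely, and that the parts with $q>Z$ and with $\max_i|\xi_i|>Z$ are $O(Z^{-1/k})$ even after absolute values are inserted.

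Let $\grN(Z)$ be the union of the boxes $|\alpha_i-b_i/q|\le ZX^{-i}$ $(1\le i\le k)$ with $q\le Z$, and put $\grN=\grN(X^\tau)$. These boxes are disjoint. By Lemma \ref{l2.1}, one has $|f_j(\bfalp)|\le X^{1-\sigma}$ for $\bfalp\notin \grN$. Thus (\ref{2.2}) and (\ref{2.4}) give
$$\int_{\grM\setminus \grN}|f_j|^{2K}\d\bfalp \ll X^{2\sigma-k}X^{2k(1-\sigma)}X^{K-k+\eps}\ll X^{K-\sigma}.$$
On the box of $\grN$ centred at ${\mathbf b}/q$, it follows from \cite[Theorem 7.2]{Vau} that
$$f_j(\bfalp)=XS_j(q,{\mathbf b})v_j(\bfxi)+O(X^{2\tau}),\quad \text{where}\quad \xi_i=X^i(\alpha_i-b_i/q).$$
Since $\grN$ has measure $O(X^{(2k+1)\tau-K})$, the error terms contribute $O(X^{K-1/2})$ to either integral. Finally, one has $\grN(X^{\sigma/2})\subseteq \grM\cap \grN$. Both conclusions now follow from the first paragraph, applied with $Z=X^{\sigma/2}$.
\end{proof}

\section{The shifting process}
Put $\Lambda=|\lambda_1\cdots \lambda_s|$ and $H=\lfloor X^{1-\eta}\rfloor$, and let $\calA=\{\Lambda,2\Lambda,\ldots ,H\Lambda\}$. When $a\in \calA$, define $\bfbet^a$ by the relation
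$$P_{\bfbet^a}(u)=P(u+a)-P(a)-P'(a)u.$$
The map $\bfbet\mapsto \bfbet^a$ is an automorphism of $\dbT^{k-1}$ which fixes $\alpha_k$, and so it preserves both measure and the set $\grm$. For each integer $w$, define
$$(U_a^wG)(t,\bfbet)=e\bigl( w(at+P(a))\bigr)G(t+P'(a),\bfbet^a).$$
A direct calculation shows that
$$(U_a^{c_j}g_j)(t,\bfbet)=\sum_{|x|\le X}e\bigl( c_j(t(\lambda_jx+a)+P(\lambda_jx+a))\bigr).$$
This is the sum $g_j$ with its range of summation translated by the integer $a/\lambda_j$. It therefore follows from (\ref{2.1}) that
\begin{equation}\label{5.1}
\|U_a^{c_j}g_j-g_j\|_{2K}\ll X^{(1-\eta)/2+\eps}.
\end{equation}

We treat two situations together. Put $M=X\sum_j|c_j\lambda_j|$. From now on, convolution is taken in the variable $t$ alone.
\begin{itemize}
\item[(i)] The function $G$ is a product of $r$ of the sums $g_j$, its weight $w$ is the sum of the corresponding integers $c_j$, and $\Psi=V_M$. Here $\Psi*G=G$.
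\item[(ii)] One has $G=|g_j|^r$ for some $j$ and some natural number $r$, the weight is $w=0$, and $\Psi=V_M^+$. Here convolution with $\Psi$ commutes with $U_a^0$.
\end{itemize}
In each case we call $r$ the degree of $G$, and write $F=\Psi*G$. By (\ref{2.1}), (\ref{5.1}) and H\"older's inequality, whenever $r\le 2K$ one has
\begin{equation}\label{5.2}
\|F\|_{2K/r}\ll \|G\|_{2K/r}\ll X^{r/2+\eps}\quad \text{and}\quad \|U_a^wF-F\|_{2K/r}\ll X^{(r-\eta)/2+\eps}.
\end{equation}

Now let $G_1$ and $G_2$ be two functions of the same type, having weights $w_1,w_2$ and positive degrees $r_1,r_2$ with $r_1+r_2=2K$. Let $\phi_1$ and $\phi_2$ be distinct values taken by the $\theta_j$. Our object of study is
\begin{equation}\label{5.3}
I=\int_\grm F_1(\phi_1\alpha_1,\bfbet)F_2(\phi_2\alpha_1,\bfbet)\d\bfalp .
\end{equation}
Put $w=w_1+w_2$ and $v=\phi_1w_1+\phi_2w_2$. For arbitrary functions $u_1,u_2$ on $\dbT^k$, define
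$$B(u_1,u_2)=\frac{1}{H}\sum_{a\in \calA}\int_\grm e\bigl( w(aP'(a)-P(a))-va\alpha_1\bigr)\prod_{\nu=1}^2(\Psi*u_\nu)(\phi_\nu\alpha_1-P'(a),\bfbet)\d\bfalp .$$
The maps $\bfalp\mapsto (\phi_\nu\alpha_1-P'(a),\bfbet)$ preserve measure. Hence, for conjugate exponents $p$ and $p'$, one has
\begin{equation}\label{5.4}
B(u_1,u_2)\ll \|u_1\|_{L^p(\grm)}\|u_2\|_{L^{p'}(\grm)}\quad (1\le p\le \infty).
\end{equation}

\begin{lemma}\label{l5.1}
One has $I=B(G_1,G_2)+O(X^{K-\delta})$.
\end{lemma}

\begin{proof} Replace $\bfbet$ by $\bfbet^a$ in (\ref{5.3}). With $t=\phi_\nu\alpha_1-P'(a)$, one has
$$F_\nu(\phi_\nu\alpha_1,\bfbet^a)=e\bigl( -w_\nu(at+P(a))\bigr)(U_a^{w_\nu}F_\nu)(t,\bfbet).$$
By (\ref{5.2}) and H\"older's inequality, we may replace $U_a^{w_\nu}F_\nu$ by $F_\nu$ at a cost of $O(X^{K-\eta/2+\eps})$. The lemma follows on averaging over $a\in \calA$.
\end{proof}

On performing the integration over $\alpha_1$, we find that
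\begin{equation}\label{5.5}
B(u_1,u_2)=\int_\grm\sum_{|m_1|,|m_2|\le 2M}\kappa_\bfbet(m_1,m_2)\prod_{\nu=1}^2\widehat\Psi(m_\nu)\widehat u_\nu(m_\nu,\bfbet)\d\bfbet ,
\end{equation}
where
\begin{equation}\label{5.6}
\kappa_\bfbet(m_1,m_2)=\frac{1}{H}\sum_{\substack{a\in \calA\\ va=\phi_1m_1+\phi_2m_2}}e\bigl( w(aP'(a)-P(a))-(m_1+m_2)P'(a)\bigr).
\end{equation}
The next lemma allows us to confine attention to $L^2$.

\begin{lemma}\label{l5.2}
Suppose that a bilinear form $B'$ satisfies (\ref{5.4}), and also the bound $B'(u_1,u_2)\ll X^{-\eta}\|u_1\|_2\|u_2\|_2$. Then $B'(G_1,G_2)\ll X^{K-\delta}$.
\end{lemma}

\begin{proof} Take $p=2K/r_1$, so that $\min\{1/p,1/p'\}\ge 1/(2K)$. By the Riesz--Thorin theorem, the norm of $B'$ on $L^p\times L^{p'}$ is $O(X^{-\eta/K})$. The conclusion follows from (\ref{5.2}) and (\ref{2.3}).
\end{proof}

\section{Blocks of non-zero weight}
We dispose first of a single block, following the idea of \cite{W23b}.

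\begin{lemma}\label{l6.1}
Suppose that there is just one block, and that its weight $w$ is non-zero. Then $\int_\grm f_1\cdots f_s\d\bfalp \ll X^{K-\delta}$.
\end{lemma}

\begin{proof} Put $G=g_1\cdots g_s$. For each $a\in \calA$, the integral in question is equal to
$$\int_\grm G(t+P'(a),\bfbet^a)\d t\d\bfbet =\int_\grm e\bigl( -w(at+P(a))\bigr)(U_a^wG)(t,\bfbet)\d t\d\bfbet .$$
We replace $U_a^wG$ by $G$ using (\ref{5.2}), average over $a$, and apply (\ref{2.5}). This gives the bound $O(X^{K+\eps}(X^{-\eta/2}+X^{-49\eta}))$.
\end{proof}

\begin{lemma}\label{l6.2}
Suppose that $(w_1,w_2)\ne (0,0)$. Then $I\ll X^{K-\delta}$.
\end{lemma}

\begin{proof} In view of Lemmata \ref{l5.1} and \ref{l5.2}, together with (\ref{5.5}) and Parseval's identity, it suffices to show that for $\bfbet\in \grm$ the matrix $(\kappa_\bfbet(m_1,m_2))_{|m_1|,|m_2|\le 2M}$ has operator norm $O(X^{-\eta})$.

Suppose first that $v=0$. Since $\phi_1\ne \phi_2$, one then has $w\ne 0$. The matrix is supported on the line $\phi_1m_1+\phi_2m_2=0$, and so has at most one non-zero entry in each row and column. On writing $a=\Lambda n$, the phase in (\ref{5.6}) becomes a polynomial in $n$ of degree $k$, with leading coefficient $(k-1)w\Lambda^k\alpha_k$. By (\ref{2.5}), each entry is $O(X^{-49\eta})$, and this suffices.

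Suppose next that $v\ne 0$. The sum (\ref{5.6}) now has at most one term. Write $m_\nu=b_\nu+\Lambda vn_\nu$ with $0\le b_\nu<\Lambda|v|$, and consider each of the $O(1)$ submatrices obtained by fixing $b_1$ and $b_2$. One has
$$a=a_0+\Lambda \ell,\quad \text{where}\quad \ell=\phi_1n_1+\phi_2n_2,$$
and $a_0$ is fixed. The submatrix vanishes unless $a_0\in \Lambda\dbZ$. In that case, the condition $a\in \calA$ confines $\ell$ to a set of $H$ consecutive integers. The indicator function of this set has the shape $\int_0^1D(\omega)e(\omega\ell)\d\omega$, with $\int_0^1|D(\omega)|\d\omega\ll \log X$, and the factor $e(\omega\ell)$ does not affect operator norms.

It therefore remains to bound the norm $T$ of a matrix $(e(\varphi(n_1,n_2)))$, in which $n_1$ and $n_2$ run over intervals of length $O(X)$. Here $\varphi$ is a real polynomial of degree $k$, with leading form $\alpha_k\Theta$, where
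$$\Theta(n_1,n_2)=\Lambda^k\ell^{k-1}\bigl( (k-1)w\ell-kv(n_1+n_2)\bigr).$$
The linear forms $\ell$ and $n_1+n_2$ are independent, because $\phi_1\ne \phi_2$. Since $k\ge 3$, it follows that $\Theta$ has a repeated linear factor, but is not a multiple of the $k$th power of a linear form. No form $C_1n_1^k+C_2n_2^k$ has this property, and so $\Theta$ contains a mixed monomial. Consequently, the integral form
$$\Theta^*=\Theta(n_1,n_2)-\Theta(n_1',n_2)-\Theta(n_1,n_2')+\Theta(n_1',n_2')$$
is not identically zero. Fix ${\mathbf z}\in \dbZ^4$ with $\Theta^*({\mathbf z})\ne 0$.

The number $T^4$ is at most the sum of the fourth powers of the singular values, whence
$$T^4\le \sum_{n_1,n_1',n_2,n_2'}e\bigl( \varphi(n_1,n_2)-\varphi(n_1',n_2)-\varphi(n_1,n_2')+\varphi(n_1',n_2')\bigr).$$
Divide the range of summation into $O(X^3)$ arithmetic progressions with common difference ${\mathbf z}$. On each of them, the phase has degree $k$ and leading coefficient $\Theta^*({\mathbf z})\alpha_k$. Thus (\ref{2.5}) gives $T^4\ll X^{4-50\eta}$. The original matrix therefore has norm $O(H^{-1}X^{1-12\eta})$, which is $O(X^{-\eta})$.
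\end{proof}

\section{Blocks of weight zero}
Suppose now that $w_1=w_2=0$. Then $\kappa_\bfbet$ is supported on the line $\phi_1m_1+\phi_2m_2=0$, where it is equal to $\chi(m_1+m_2)$, with
$$\chi(h)=\frac{1}{H}\sum_{a\in \calA}e(-hP'(a)).$$
Since $\phi_1\ne \phi_2$, a point on this line is determined by $h=m_1+m_2$. The sum $\chi(h)$ need not be small for $\bfbet\in \grm$, because $h$ may cancel the denominator of $\alpha_k$. Call $h$ {\it resonant} when $0<|h|\le 4M$ and $|\chi(h)|>X^{-\eta}$.

\begin{lemma}\label{l7.1}
The number of resonant integers is $O(X^{1+6A\eta}/Q(\alpha_k))$.
\end{lemma}

\begin{proof} Put $R=X^{3A\eta}$. When $h$ is resonant, we apply Lemma \ref{l2.1} with $d=k-1$ and $W=X^{2\eta}$. This provides a positive multiple $n$ of $h$ with $n/|h|\le R$, and with
\begin{equation}\label{7.1}
n\le RX\quad \text{and}\quad \|n\alpha_k\|\le RX^{1-k}.
\end{equation}
Each $n$ arises from at most $2R$ integers $h$.

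Suppose that (\ref{7.1}) has $L\ge 1$ solutions in natural numbers $n$, and for each let $b$ be the integer nearest to $n\alpha_k$. Any two such pairs satisfy $|nb'-n'b|\le 2R^2X^{2-k}<1$. All of the pairs $(n,b)$ are therefore multiples of one primitive pair $(q,b_0)$, and one of the multipliers is at least $L$. Hence $q\le RX/L$ and $X^k\|q\alpha_k\|\le RX/L$. We conclude that $L\le RX/Q(\alpha_k)$, and the lemma follows.
\end{proof}

Next, define
$$\calE_j=\{ (t,\bfbet)\in \grm:|g_j(t,\bfbet)|>XQ(\alpha_k)^{-2/5}\}.$$
The exponent $2/5$ has been chosen to lie strictly between $1/k$ and $1/2$. By Parseval's identity, for each $\bfbet$ one has
\begin{equation}\label{7.2}
\mes\{t:(t,\bfbet)\in \calE_j\}\ll Q(\alpha_k)^{4/5}X^{-1}.
\end{equation}

\begin{lemma}\label{l7.2}
One has $\int_{\grm\setminus \calE_j}|g_j|^{2K}\d t\d\bfbet \ll X^{K-2\sigma/5+\eps}$.
\end{lemma}

\begin{proof} By (\ref{2.2}) and (\ref{2.4}), the points with $Q<Q(\alpha_k)\le 2Q$ contribute
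$$\ll Q^2X^{-k}(XQ^{-2/5})^{2k}X^{K-k+\eps}\le X^{K+\eps}Q^{-2/5},$$
since $k\ge 3$. We sum this estimate over $Q=2^iX^\sigma$ with $i\ge 0$.
\end{proof}

We can now show that, on the minor arcs, two blocks of weight zero behave as though they had independent linear coefficients.

\begin{lemma}\label{l7.3}
Suppose that $w_1=w_2=0$. Then
$$I=\widehat\Psi(0)^2\int_\grm\widehat G_1(0,\bfbet)\widehat G_2(0,\bfbet)\d\bfbet +O(X^{K-\delta}).$$
\end{lemma}

\begin{proof} Let $B^*$ be the form obtained by deleting the term $m_1=m_2=0$ from (\ref{5.5}). The deleted term satisfies (\ref{5.4}), and hence so does $B^*$. By Lemma \ref{l5.1}, it suffices to show that $B^*(G_1,G_2)\ll X^{K-\delta}$.

For $\nu=1,2$, choose an index $j$ for which $g_j$ or $|g_j|$ is a factor of $G_\nu$, and let $E_\nu$ be the indicator function of $\calE_j$. By Lemma \ref{l7.2}, (\ref{2.1}) and H\"older's inequality, one has
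$$\|(1-E_\nu)G_\nu\|_{L^{2K/r_\nu}(\grm)}\ll X^{r_\nu/2-\sigma/(5K)+\eps}.$$
Put $B'(u_1,u_2)=B^*(E_1u_1,E_2u_2)$. Then $B'$ satisfies (\ref{5.4}), and
$$B^*(G_1,G_2)=B'(G_1,G_2)+O(X^{K-\delta}).$$

We now bound $B'$ on $L^2\times L^2$. Fix $\bfbet\in \grm$, write $Q=Q(\alpha_k)$, and let $\Upsilon_\nu$ be the norm of $u_\nu(\cdot,\bfbet)$ in $L^2(\dbT)$. By Parseval's identity, the non-resonant integers $h\ne 0$ contribute $O(X^{-\eta}\Upsilon_1\Upsilon_2)$ to the integrand. By (\ref{7.2}) and Schwarz's inequality, every Fourier coefficient of $(E_\nu u_\nu)(\cdot,\bfbet)$ is $O(Q^{2/5}X^{-1/2}\Upsilon_\nu)$. Lemma \ref{l7.1} therefore shows that the resonant integers contribute
$$\ll X^{1+6A\eta}Q^{-1}\cdot Q^{4/5}X^{-1}\Upsilon_1\Upsilon_2\le X^{6A\eta-\sigma/5}\Upsilon_1\Upsilon_2\le X^{-\eta}\Upsilon_1\Upsilon_2.$$
On integrating over $\bfbet$, we obtain $B'(u_1,u_2)\ll X^{-\eta}\|u_1\|_2\|u_2\|_2$. An application of Lemma \ref{l5.2} completes the proof.
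\end{proof}

\section{The proofs of the main theorems}
\begin{proof}[Proof of Theorem \ref{t1.3}] When there is one block, the conclusion follows from Lemmata \ref{l4.1} and \ref{l6.1}. When there are two, let $G_\nu$ be the product of the sums $g_j$ over the $\nu$th block, and let $\phi_\nu$ be the associated value of $\theta_j$. We are in situation (i), and $I=\int_\grm f_1\cdots f_s\d\bfalp$. If either weight is non-zero, the conclusion follows from Lemmata \ref{l4.1} and \ref{l6.2}.

Suppose then that both weights are zero. Since $\phi_1\ne \phi_2$, the linear equation of (\ref{1.3}) and the equation $\sum_jc_j\lambda_jx_j=0$ hold together precisely when $\sum c_j\lambda_jx_j$ vanishes on each block. Hence
$$N_0(X)=\oint \widehat G_1(0,\bfbet)\widehat G_2(0,\bfbet)\d\bfbet .$$
In view of Lemmata \ref{l4.1} and \ref{l7.3}, it remains only to show that the contribution of $\grM$ to this integral is negligible.

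Write $n_j(r)=X^{-r/2}\int_0^1|g_j(t,\bfbet)|^r\d t$, so that $n_j(2)\ll 1$. A block of weight zero has at least two members, whence $2\le r_\nu\le 2K-2$. By H\"older's inequality,
$$n_j(r_\nu)\ll n_j(2K-2)^{(r_\nu-2)/(2K-4)}.$$
The exponents here for $\nu=1$ and $\nu=2$ have sum $1$, and thus
$$\widehat G_1(0,\bfbet)\widehat G_2(0,\bfbet)\ll X\sum_{j=1}^s\int_0^1|g_j(t,\bfbet)|^{2K-2}\d t.$$
By (\ref{2.2}), (\ref{2.4}) and the trivial estimate for $g_j$, the contribution of $\grM$ is
$$\ll X\cdot X^{2\sigma-k}\cdot X^{2k-2}\cdot X^{K-k+\eps}\ll X^{K-1/2}.$$
This completes the proof.
\end{proof}

Theorem \ref{t1.2} rests on the following mixed mean value estimate.

\begin{theorem}\label{t8.1}
Whenever $\theta_j\ne \theta_l$, one has $\oint |f_j|^{2K-1}|f_l|\d\bfalp \ll X^K$.
\end{theorem}

\begin{proof} The contribution of $\grM$ is $O(X^K)$, by Lemma \ref{l4.1} and H\"older's inequality. On $\grm$ we use situation (ii), with $G_1=|g_j|^{2K-1}$, $G_2=|g_l|$, $\phi_1=\theta_j$ and $\phi_2=\theta_l$. For each $i$ one has $g_i=V_M*g_i$, and so $|g_i|\le V_M^+*|g_i|$. H\"older's inequality then shows that $G_\nu\ll V_M^+*G_\nu=F_\nu$. Consequently, by Lemma \ref{l7.3},
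$$\int_\grm|f_j|^{2K-1}|f_l|\d\bfalp \ll \oint \widehat G_1(0,\bfbet)\widehat G_2(0,\bfbet)\d\bfbet +X^{K-\delta}.$$
Parseval's identity gives $\widehat G_2(0,\bfbet)\le (2X+1)^{1/2}$ for every $\bfbet$, while Lemma \ref{l3.1} gives $\oint \widehat G_1(0,\bfbet)\d\bfbet \ll X^{K-1/2}$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1.1} and \ref{t1.2}] If there is only one block, then its weight is non-zero and Theorem \ref{t1.3} applies. Otherwise, for each $j$ choose an index $l(j)$ with $\theta_{l(j)}\ne \theta_j$. By considering the largest factor, we see that
$$|f_1\cdots f_s|\le \sum_{j=1}^s|f_j|^{2K-1}|f_{l(j)}|.$$
Theorem \ref{t1.2} now follows from Theorem \ref{t8.1}. By the remark following (\ref{1.3}), Theorem \ref{t1.1} is the case $k=3$.
\end{proof}

\section{Applications}
Since $\grS$ and $\grJ$ converge absolutely, they are the product of the $p$-adic densities and the real density respectively. They are positive when the system has non-singular solutions in every $\dbQ_p$ and in $\dbR$ (see \cite{Sch}). Theorem \ref{t1.3} therefore has the following consequence, which should be compared with \cite[Theorem 8.2]{W16}.

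\begin{theorem}\label{t9.1}
Let $k=3$ and $s=12$, and suppose that the numbers $a_{1j}a_{3j}/a_{2j}^2$ take exactly two values. If the system (\ref{1.1}) has non-singular real and $p$-adic solutions for every prime $p$, then $N(X)\asymp X^6$. In particular, the system has a non-zero integral solution.
\end{theorem}

Our second application concerns Vinogradov's system with only its linear equation altered. Let $k\ge 3$, and let $T(X)$ be the number of solutions of
$$\sum_{j=1}^K\theta_j(x_j-y_j)=0,\qquad \sum_{j=1}^K(x_j^i-y_j^i)=0\quad (2\le i\le k),$$
with $|x_j|,|y_j|\le X$. Let $T^*(X)$ be the number of these solutions with $\sum_j(x_j-y_j)\ne 0$.

\begin{theorem}\label{t9.2}
If the non-zero integers $\theta_j$ are not all equal, then $T(X)\asymp X^K$. If they take exactly two values, then there is a number $C>0$ for which
$$T^*(X)=CX^K+O(X^{K-\delta}).$$
\end{theorem}

\begin{proof} This is a system (\ref{1.3}) in which every block has weight zero. The upper bound for $T(X)$ is given by Theorem \ref{t1.2}, and the lower bound by the solutions ${\mathbf x}={\mathbf y}$. The asymptotic formula is that of Theorem \ref{t1.3}, with $C=\grS\grJ$. Finally, the determinant having columns $(\theta_j,2x_j,\ldots ,kx_j^{k-1})$ $(1\le j\le k)$ is a non-zero polynomial. Some integral solution with ${\mathbf x}={\mathbf y}$ is therefore non-singular, and so $C>0$.
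\end{proof}

\end{document}
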